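\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rev}{rev}
\newcommand{\PP}{\mathbb P}
\newcommand{\eqd}{\overset{d}{=}}

\title[Dual filtered graphs and Gaussian matrices]
{Dual filtered graphs, last passage percolation, and Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact law of the $K$-theoretic Plancherel growth process on three dual filtered graphs, attached to the ordinary, orthogonal and Lagrangian Grassmannians. In the first two cases this process is Hecke insertion, respectively shifted Hecke insertion, of a random word. We prove that the entire tableau of arrival times of the boxes is a slice of the array of Greene invariants of a matrix of exponential random variables. Consequently the arrival time of every box is distributed exactly as a squared singular value of a corner of a complex Gaussian matrix, which is general, symmetric or skew-symmetric in the three cases. On the outer rim of the tableau our theorem becomes a bijective proof of the identity between the oriented swap process and last passage percolation, and gives an analogue of it for involutions.
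\end{abstract}

\maketitle

\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
Type & Dual filtered graph & Exponential matrix & Gaussian matrix\\
\hline
$A$ & M\"obius Young & general & general\\
\hline
$B$ & M\"obius shifted Young & symmetric, diagonal of mean $2$ & symmetric\\
\hline
$C$ & Lagrangian & symmetric, diagonal of mean $1$ & skew-symmetric\\
\hline
\end{tabular}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Dual filtered graphs} were introduced by Patrias and Pylyavskyy \cite{PP} as the $K$-theoretic counterpart of Fomin's dual graded graphs \cite{F1}. The relation $DU-UD=I$ is replaced by $DU-UD=D+I$. Two central examples, the M\"obius deformations of Young's lattice and of the shifted Young's lattice, underlie the Hecke insertion of \cite{BKSTY} and the shifted Hecke insertion of \cite{PP}.

A commutation relation of either kind gives a Frobenius--Young identity, and with it a random walk up the graph. For Young's lattice this walk is the Plancherel growth process, whose exact solvability lies behind the theory of longest increasing subsequences. In this paper we solve its $K$-theoretic versions.

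\subsection{The Plancherel process}
Fix an integer $q\ge1$. In \emph{type $A$} we choose letters independently and uniformly from $[q]=\{1,\dots,q\}$ and insert them by Hecke insertion. In \emph{type $B$} we use shifted Hecke insertion instead. In \emph{type $C$}, where $q$ is odd, we use the corresponding walk on a third dual filtered graph, defined in Section~\ref{sec:graphs}. In each case a random shape grows inside
\[
\delta_q=\{(i,j): i+j\le q+1\},
\]
where in types $B$ and $C$ only boxes with $i\le j$ are allowed. We take the steps at the times of an independent Poisson process of rate
\[
Z=q,\qquad Z=q/2,\qquad Z=(q+1)/2
\]
in types $A$, $B$, $C$ respectively. The \emph{arrival time} $\tau(c)$ is the time at which the box $c$ joins the shape. Thus $\tau$ is the recording tableau with each set of labels replaced by the time of its smallest element. It describes the whole history of the shape.

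In type $A$ the shape after $n$ steps has the \emph{Plancherel--Hecke measure} of Thomas and Yong \cite{TY}. Its weights are products of a number of increasing tableaux and a number of set-valued tableaux. No hook formula is available for either factor, and \cite[Section 1.3]{TY} singles out this lack of formulas as the obstacle to applying the standard methods.

\subsection{Greene invariants}
Let $W$ be a nonnegative $q\times q$ matrix. Its \emph{Greene invariants} $\Lambda_r(a,b)$ are defined by requiring $\Lambda_1(a,b)+\dots+\Lambda_r(a,b)$ to be the largest total weight of a union of $r$ chains in the poset $[a]\times[b]$. In particular $\Lambda_1(a,b)$ is the last passage time from $(1,1)$ to $(a,b)$.

In type $A$, let the entries of $W$ be independent exponential variables of mean $1$. In types $B$ and $C$, let $W$ be symmetric, with independent exponential entries on and above the diagonal. All of them have mean $1$, except that in type $B$ the diagonal entries have mean $2$. Here is our main result.

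\begin{theorem}\label{thm:main}
In each of the three types,
\[
\bigl(\tau(i,j)\bigr)_{(i,j)\in\delta_q}\ \eqd\
\bigl(\Lambda_{q+2-i-j}(q+1-j,\;q+1-i)\bigr)_{(i,j)\in\delta_q}.
\]
The right side depends only on $(W_c)_{c\in\delta_q}$, through an injective piecewise linear map. Applying the inverse map to $\tau$ therefore produces independent exponential variables for which the identity holds almost surely.
\end{theorem}

\begin{example}
For $q=3$ the theorem represents the first row and the diagonal as
\begin{align*}
\tau(1,1)&=\min(W_{13},W_{22},W_{31}),\\
\tau(1,2)&=\min(W_{21}+W_{22},\;W_{21}+W_{13},\;W_{12}+W_{13}),\\
\tau(1,3)&=W_{11}+W_{12}+W_{13},\\
\tau(2,2)&=W_{11}+\max(W_{12},W_{21})+W_{22}.
\end{align*}
\end{example}

In the classical theory the Greene invariants are lengths of rows. Here they are times.

\subsection{Gaussian matrices}
Let $X$ be a square matrix of independent standard complex Gaussians, so that $\mathbb E|X_{ij}|^2=1$. Its size is $q$ in types $A$ and $B$, and $q+1$ in type $C$. Put
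\[
G=X,\qquad G=(X+X^T)/\sqrt2,\qquad G=(X-X^T)/\sqrt2
\]
in types $A$, $B$, $C$ respectively. Let $G[a,b]$ consist of the first $a$ rows and the first $b$ columns of $G$; in type $C$ take the first $b+1$ columns. Let $\sigma_1(a,b)\ge\sigma_2(a,b)\ge\cdots$ be the squared singular values of $G[a,b]$.

\begin{theorem}\label{thm:gauss}
In each of the three types, for every $(i,j)\in\delta_q$,
\[
\tau(i,j)\ \eqd\ \sigma_{q+2-i-j}(q+1-j,\;q+1-i).
\]
These identities hold jointly over any set of boxes in which no box lies both strictly south and strictly east of another.
\end{theorem}

For the Robinson--Schensted--Knuth shape of a random word, the spectrum of a Gaussian matrix appears in the limit of long words \cite{TW,J2}. Theorem~\ref{thm:gauss} involves no limit.

\subsection{Relation to earlier work}
Two parts of the type $A$ tableau were already accessible. The first row and column record longest strictly monotone subsequences \cite{TY}, so they can be studied by ordinary insertion. The $q$ boxes on the outer rim record the finishing times of the oriented swap process of \cite{AHR}, as we show in Section~\ref{sec:swap}. Bisi, Cunden, Gibbons and Romik \cite{BCGR} conjectured that these times are jointly distributed as last passage times. This was proved for their maximum by Bufetov, Gorin and Romik \cite{BGR} and in full by Zhang \cite{Z}, using shift invariance of colored particle systems. Theorem~\ref{thm:main} extends that identity from $q$ boxes to all $\binom{q+1}2$, realizes it by an explicit map, and covers the two shifted types.

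Gavrilova and Petrov \cite{GP} embed a related family of Grothendieck measures in a Schur process, and Yeliussizov \cite{Y} expresses probabilities in last passage percolation by dual Grothendieck polynomials. Neither paper treats the arrival times of an insertion algorithm.

Our piecewise linear map is not new. It is a form of rowvacuation, which on the staircase is the lifted Lalanne--Kreweras involution of Hopkins and Joseph \cite{HJ}; for the link between such toggles and Greene's theorem see \cite{JL}. In type $A$, Lemma~\ref{lem:energy} is a relative of the antichain cardinality identity in \cite{HJ}. The new point is that this map carries independent exponential variables to the $K$-theoretic Plancherel process. The passage from Greene invariants to Gaussian matrices follows a known route \cite{J1,FR,DW,AMW}.

\subsection{Synopsis of the paper}
In Section~\ref{sec:graphs}, we give a uniform description of the three graphs and their random walks. In Section~\ref{sec:greene}, we prove Theorem~\ref{thm:main}. In Section~\ref{sec:gauss}, we prove Theorem~\ref{thm:gauss}. In Section~\ref{sec:swap}, we treat swap processes on permutations and on involutions. In Section~\ref{sec:enum}, we draw enumerative and asymptotic consequences.

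\section{Three dual filtered graphs}\label{sec:graphs}

\subsection{Shapes and weights}
A \emph{box} is a pair $(i,j)$ of positive integers, with $i\le j$ in types $B$ and $C$. Boxes are ordered coordinatewise, and $\rk(i,j)=i+j-1$. A \emph{shape} is a finite order ideal of boxes. Its \emph{inner corners} are its maximal boxes, and its \emph{outer corners} are the minimal boxes of its complement. The shape $\delta_v$ consists of the boxes of rank at most $v$.

For $v\in\mathbb Z$, put $\varepsilon_v=1$ in type $A$ and $\varepsilon_v=1/2$ in type $B$. In type $C$, put $\varepsilon_v=1$ for odd $v$ and $\varepsilon_v=0$ for even $v$. Define
\[
w_v(i,j)=\begin{cases}\varepsilon_v&\text{if }i=j,\\ 1&\text{if }i\ne j,\end{cases}
\qquad\qquad Z_v=\varepsilon_1+\dots+\varepsilon_v .
\]
Then $Z_q=Z$. Let $\In_v(\lambda)$ and $\Out_v(\lambda)$ be the sums of $w_v$ over the inner and the outer corners of $\lambda$.

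\begin{lemma}\label{lem:corners}
For every shape $\lambda$ we have $\Out_v(\lambda)=\In_{v-1}(\lambda)+\varepsilon_v$. Also, $\In_v(\delta_v)=Z_v$ for $v\ge0$.
\end{lemma}

\begin{proof}
Outer and inner corners alternate along the boundary of $\lambda$, starting with the outer corner in the first row. In type $A$ the sequence ends with an outer corner, which proves the first claim. In types $B$ and $C$ it ends with its only diagonal member. If that is an outer corner, then $\Out_v-\In_{v-1}=\varepsilon_v$. If it is an inner corner, then $\Out_v-\In_{v-1}=1-\varepsilon_{v-1}=\varepsilon_v$.

The boxes of rank $v$ are both the inner corners of $\delta_v$ and the outer corners of $\delta_{v-1}$. The second claim follows by induction.
\end{proof}

\subsection{Up and down operators}
Define linear operators on the span of all shapes by
\[
U_v\lambda=\In_v(\lambda)\,\lambda+\sum_{c}(\lambda\cup c),\qquad
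R_v\lambda=\sum_{S}\Bigl(\prod_{c\in S}w_v(c)\Bigr)(\lambda\setminus S).
\]
The first sum is over the outer corners of $\lambda$. The second is over all sets $S$ of inner corners of $\lambda$, including the empty set. The next proof adapts the corner counting in \cite[Sections 4.2 and 5.2]{PP}.

\begin{proposition}\label{prop:comm}
We have $R_vU_v=(U_{v-1}+\varepsilon_vI)R_v$.
\end{proposition}

\begin{proof}
Apply both sides to $\lambda$. On either side, the terms not contained in $\lambda$ are the shapes $(\lambda\cup c)\setminus S$, where $S$ is a set of inner corners of $\lambda$ and $c$ is an outer corner of $\lambda$ covering no box of $S$. Each has coefficient $\prod_{c'\in S}w_v(c')$.

Every other term is $\nu=\lambda\setminus S$ for a set $S$ of inner corners. Put $s=\sum_{c\in S}w_v(c)$, and omit the common factor $\prod_{c\in S}w_v(c)$. On the left we either stay at $\lambda$, or add an outer corner of $\nu$ that is not in $S$ and then remove it together with $S$. This gives $\In_v(\lambda)+\Out_v(\nu)-s$. On the right we either remove one further inner corner of $\lambda$ and put it back, or remove only $S$. This gives $\In_v(\lambda)-s+\In_{v-1}(\nu)+\varepsilon_v$. The two agree by Lemma~\ref{lem:corners}.
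\end{proof}

\begin{example}
In type $A$, the operators $U=U_1$ and $D=R_1-I$ are those of the M\"obius deformation of Young's lattice. In type $B$, take $U=2U_1$ and $D=R_1-I$. In the basis $2^{\ell(\lambda)}\lambda$, where $\ell(\lambda)$ is the number of rows, they are the operators of the M\"obius deformation of the shifted Young's lattice.
\end{example}

\begin{example}
In type $C$, take $U=U_1$ and $D=R_0R_1-I$. Since $U_{-1}=U_1$, two applications of Proposition~\ref{prop:comm} give $DU-UD=D+I$. We call the resulting dual filtered graph \emph{Lagrangian}. Up to sign, the multiplicities of its down edges are the $K$-theoretic Chevalley coefficients of Lagrangian Grassmannians, see \cite{BCMP}. We shall not use this interpretation.
\end{example}

\subsection{Random tableaux}
An \emph{increasing tableau} of shape $\lambda$ is a strictly order-preserving map from $\lambda$ to the positive integers. Put
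\[
d_q(\lambda)=\sum_T\prod_{c\in\lambda}w_{T(c)}(c),
\]
the sum being over increasing tableaux of shape $\lambda$ with entries in $[q]$. This is the coefficient of $\varnothing$ in $R_1\cdots R_q\lambda$, and it vanishes unless $\lambda\subseteq\delta_q$. By Proposition~\ref{prop:comm},
\[
R_1\cdots R_qU_q=(U_0+ZI)R_1\cdots R_q.
\]
The shape $\varnothing$ has coefficient zero in every vector in the image of $U_0$. Hence
\begin{equation}\label{eq:harm}
\In_q(\lambda)\,d_q(\lambda)+\sum_c d_q(\lambda\cup c)=Z\,d_q(\lambda).
\end{equation}

A \emph{standard set-valued tableau} of shape $\lambda$ with $n$ labels is a partition of $[n]$ into nonempty sets $Q(c)$, $c\in\lambda$, such that $\max Q(c)<\min Q(c')$ whenever $c<c'$.

\begin{definition}
The Plancherel process is the random sequence $Q_0,Q_1,\dots$ of standard set-valued tableaux in which $Q_{n}$ is obtained from $Q_{n-1}$ by adding the label $n$, and
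\begin{equation}\label{eq:law}
\PP(Q_n=Q)=Z^{-n}\,d_q(\lambda)\prod_{c\in\lambda}w_q(c)^{|Q(c)|-1}
\end{equation}
for each $Q$ of shape $\lambda$ with $n$ labels.
\end{definition}

A new label goes either into an inner corner or into a new box at an outer corner. So \eqref{eq:harm} says that the measures \eqref{eq:law} are consistent, and $d_q(\varnothing)=1$ shows that they have mass one.

\begin{proposition}
In types $A$ and $B$, formula \eqref{eq:law} is the law of the Hecke, respectively shifted Hecke, recording tableau of a uniform word in $[q]^n$. In type $B$ the primes are erased.
\end{proposition}

\begin{proof}
Hecke insertion is a bijection from $[q]^n$ to pairs consisting of an increasing tableau with entries in $[q]$ and a standard set-valued tableau of the same shape with $n$ labels \cite{BKSTY,TY}. This gives type $A$. The same is true of shifted Hecke insertion, except that each label off the diagonal may be primed or not \cite[Section 5.3]{PP}. Suppose that $Q$ has $k$ labels on the diagonal and that there are $M$ increasing tableaux of its shape. The probability of $Q$ is then $q^{-n}2^{n-k}M$. This equals \eqref{eq:law}, since $Z=q/2$ and $d_q(\lambda)=2^{-\ell(\lambda)}M$.
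\end{proof}

\section{Arrival times via growth rules}\label{sec:greene}

\subsection{The density of the arrival times}
Let $\mathcal C_v$ be the cone of weakly order-preserving maps $f:\delta_v\to\mathbb R_{\ge0}$. For $f\in\mathcal C_v$ and $s\ge0$, let $f^{\le s}$ be the shape $\{c\in\delta_v:f(c)\le s\}$. For $\rk c\le v+1$, let $f^-(c)$ be the maximum of $f$ on the boxes covered by $c$, with $f^-(1,1)=0$. For $\rk c<v$, let $f^+(c)$ be the minimum of $f$ on the boxes covering $c$. Then:
\begin{itemize}
\item a box $c\in\delta_v$ is an inner corner of $f^{\le s}$ exactly when $f(c)\le s<f^+(c)$, with no upper bound if $\rk c=v$;
\item a box $c\in\delta_{v+1}$ is an outer corner of $f^{\le s}$ exactly when $f^-(c)\le s<f(c)$, with no upper bound if $\rk c=v+1$.
\end{itemize}
Define the \emph{energy} of $f$ by
\[
\mathcal E_v(f)=\int_0^\infty\bigl(Z_v-\In_v(f^{\le s})\bigr)\,ds .
\]
By Lemma~\ref{lem:corners}, the integrand vanishes for $s\ge\max f$.

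\begin{lemma}\label{lem:density}
On the event that all boxes of $\delta_q$ arrive, $\tau$ has density $d_q(\delta_q)\,e^{-\mathcal E_q(f)}$ with respect to Lebesgue measure on $\mathcal C_q$.
\end{lemma}

\begin{proof}
Fix $t>0$ and a tableau $Q$ of shape $\delta_q$ with $n$ labels. By \eqref{eq:law}, the event that the steps in $[0,t]$ occur at $t_1<\dots<t_n$ and produce $Q$ has density
\[
e^{-Zt}\,d_q(\delta_q)\prod_c w_q(c)^{|Q(c)|-1}\,dt_1\cdots dt_n.
\]
Let $f(c)$ be the time of the smallest label in $c$. Given $f$, the remaining data consist of an arbitrary finite set of times for each box $c$, chosen from the subinterval of $[0,t]$ during which $c$ is an inner corner of $f^{\le s}$. If that interval has length $l_c$, summing and integrating over these sets gives
\[
\prod_c\sum_{k\ge0}\frac{(w_q(c)l_c)^k}{k!}=\exp\int_0^t\In_q(f^{\le s})\,ds.
\]
This proves the formula on $\{\max f<t\}$, and $t$ is arbitrary.
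\end{proof}

\subsection{A slice of the growth diagram}
We recall Fomin's growth rule for Greene invariants.

\begin{theorem}[\cite{Gr,F2}, see also \cite{Kr}]\label{thm:local}
We have $\Lambda_r(a,b)=0$ for $r>\min(a,b)$. Write $\kappa,\mu,\mu',\nu$ for the sequences $\Lambda(a-1,b-1)$, $\Lambda(a-1,b)$, $\Lambda(a,b-1)$, $\Lambda(a,b)$. Then
\begin{align*}
\nu_1&=\max(\mu_1,\mu'_1)+W_{ab},\\
\nu_{r+1}&=\max(\mu_{r+1},\mu'_{r+1})+\min(\mu_r,\mu'_r)-\kappa_r\qquad(r\ge1).
\end{align*}
\end{theorem}

The references treat integer matrices. The real case follows by homogeneity and continuity. For $0\le v\le q$ and $(i,j)\in\delta_v$, set
\[
g_v(i,j)=\Lambda_{v+2-i-j}(v+1-j,\;v+1-i).
\]
Theorem~\ref{thm:main} asserts that $\tau\eqd g_q$.

\begin{lemma}\label{lem:toggle}
For $1\le v\le q$ we have
\begin{align}
g_v(c)-g_{v-1}^-(c)&=W_c&&\text{if }\rk c=v,\label{eq:new}\\
g_v^+(c)-g_v(c)&=g_{v-1}(c)-g_{v-1}^-(c)&&\text{if }\rk c<v.\label{eq:old}
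\end{align}
The map $(W_c)_{c\in\delta_v}\mapsto g_v$ is a well-defined, piecewise linear, volume-preserving bijection from $\mathbb R_{\ge0}^{\delta_v}$ onto $\mathcal C_v$.
\end{lemma}

\begin{proof}
Let $c=(i,j)$, and apply Theorem~\ref{thm:local} with $a=v+1-j$, $b=v+1-i$ and $r=v-\rk c$. Then
\[
\nu_{r+1}=g_v(i,j),\qquad \mu_{r+1}=g_{v-1}(i-1,j),\qquad \mu'_{r+1}=g_{v-1}(i,j-1),
\]
where $\mu_{r+1}=0$ if $i=1$ and $\mu'_{r+1}=0$ if $j=1$. For $r\ge1$ we also have
\[
\mu_r=g_v(i,j+1),\qquad \mu'_r=g_v(i+1,j),\qquad \kappa_r=g_{v-1}(i,j).
\]
This proves \eqref{eq:new} and \eqref{eq:old} in type $A$. If $W$ is symmetric, the formula defining $g_v$ is symmetric in $i$ and $j$. The neighbors of a diagonal box that lie below the diagonal may then be ignored, which gives types $B$ and $C$.

For $\rk c<v$, the \emph{toggle} at $c$ replaces $f(c)$ by $f^-(c)+f^+(c)-f(c)$. It reflects one coordinate within the interval permitted by the others, so it is a volume-preserving involution of $\mathcal C_v$. Now extend $g_{v-1}$ to $\delta_v$ by \eqref{eq:new}. This is a volume-preserving bijection from $\mathcal C_{v-1}\times\mathbb R_{\ge0}^{\delta_v\setminus\delta_{v-1}}$ onto $\mathcal C_v$. Then toggle the boxes of ranks $v-1,v-2,\dots,1$, in this order. When $c$ is toggled, the boxes covering it have their new values and the boxes it covers have their old ones. By \eqref{eq:old} the result is $g_v$. The last claim follows by induction on $v$.
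\end{proof}

Equation \eqref{eq:old} says that a box is an inner corner at level $v$ for exactly as long as it was an outer corner at level $v-1$. Lemma~\ref{lem:corners} turns this into a conservation law.

\begin{lemma}\label{lem:energy}
We have $\displaystyle \mathcal E_v(g_v)=\sum_{c\in\delta_v}w_{\rk c}(c)\,W_c$.
\end{lemma}

\begin{proof}
Both sides vanish for $v=0$. Let $v\ge 1$, and take $t$ larger than all values of $g_{v-1}$ and $g_v$. Counting the time that each box spends as a corner, we get
\begin{align*}
\int_0^t\In_v(g_v^{\le s})\,ds
&=\sum_{\rk c<v}w_v(c)\bigl(g_v^+(c)-g_v(c)\bigr)+\sum_{\rk c=v}w_v(c)\bigl(t-g_v(c)\bigr),\\
\int_0^t\Out_v(g_{v-1}^{\le s})\,ds
&=\sum_{\rk c<v}w_v(c)\bigl(g_{v-1}(c)-g_{v-1}^-(c)\bigr)+\sum_{\rk c=v}w_v(c)\bigl(t-g_{v-1}^-(c)\bigr).
\end{align*}
By \eqref{eq:new} and \eqref{eq:old}, the second integral exceeds the first by $\sum_{\rk c=v}w_v(c)W_c$. The first equals $Z_vt-\mathcal E_v(g_v)$. By Lemma~\ref{lem:corners}, the second equals $\varepsilon_vt+Z_{v-1}t-\mathcal E_{v-1}(g_{v-1})$. Since $Z_v=Z_{v-1}+\varepsilon_v$, we obtain
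\[
\mathcal E_v(g_v)=\mathcal E_{v-1}(g_{v-1})+\sum_{\rk c=v}w_v(c)W_c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Diagonal boxes have odd rank. So in every type the variables $W_c$, $c\in\delta_q$, are independent exponentials of rates $w_{\rk c}(c)$. The only increasing tableau of shape $\delta_q$ with entries in $[q]$ is the rank function, and hence the product of these rates is $d_q(\delta_q)$. By Lemma~\ref{lem:energy}, the joint density of the $W_c$ is $d_q(\delta_q)e^{-\mathcal E_q(g_q)}$. By Lemma~\ref{lem:toggle}, the array $g_q$ has density $d_q(\delta_q)e^{-\mathcal E_q(f)}$ on $\mathcal C_q$. In particular this function has integral one. Lemma~\ref{lem:density} now shows that all boxes arrive almost surely and that $\tau\eqd g_q$. The remaining assertions are contained in Lemma~\ref{lem:toggle}.
\end{proof}

\begin{remark}
The proof applies to any nonnegative weights that satisfy the first identity of Lemma~\ref{lem:corners} and have $w_{\rk c}(c)>0$. On Young's lattice one may take $w_v(i,j)=x_{v+1-j}+y_{v+1-i}$, for arbitrary positive sequences $x$ and $y$. The constant in that identity becomes $x_v+y_v$, and $W_{ij}$ has rate $x_i+y_j$.
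\end{remark}

\section{Gaussian matrices}\label{sec:gauss}

Fix a lattice path from $(0,q)$ to $(q,0)$ with steps $(1,0)$ and $(0,-1)$. It has exactly one diagonal vertex $(m,m)$, from which it leaves in two \emph{arms}. In types $B$ and $C$ we keep only the arm in the region $a\le b$. We regard $\Lambda(a,b)$ and $\sigma(a,b)$ as vectors with $\min(a,b)$ coordinates.

\begin{proposition}\label{prop:path}
The vectors $\Lambda(a,b)$ along the path have the same joint law as the vectors $\sigma(a,b)$.
\end{proposition}

Identities of this kind appear in \cite{J1,FR,DW,AMW}. We include a proof that treats the three types together. Write $|y|=\sum y_j$ and $\Delta(y)=\prod_{j<k}(y_j-y_k)$. Write $\mu\prec\nu$ if $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$, after padding with zeros. We need the following standard facts.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{itemize}
\item[(a)] \cite{Hua} Let $M$ be the upper left $m\times m$ block of $G$. The eigenvalues of $MM^*$ have density proportional to $\Delta(y)^2e^{-|y|}$ in type $A$, and to $\Delta(y)e^{-|y|/2}$ in type $B$. In type $C$ there are $p=\lfloor m/2\rfloor$ double eigenvalues, with density proportional to $\Delta(y)^4e^{-|y|}\prod_jy_j^{2(m-2p)}$, and a simple eigenvalue $0$ if $m$ is odd.
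\item[(b)] \cite{FR} Let $H$ be Hermitian with eigenvalues $y_1>\dots>y_p$ of multiplicities $m_1,\dots,m_p$, and let $\xi$ be a standard complex Gaussian vector. Then $H+\xi\xi^*$ has eigenvalues $y_j$ with multiplicities $m_j-1$, and $p$ further eigenvalues $x_j$. These have density
\[
\frac{\Delta(x)}{\Delta(y)}\,e^{|y|-|x|}\prod_j\frac{\rho_j^{m_j-1}}{(m_j-1)!},
\qquad \rho_j=\frac{\prod_i|x_i-y_j|}{\prod_{k\ne j}|y_k-y_j|},
\]
on the region $x_1>y_1>x_2>\dots>x_p>y_p$.
\item[(c)] \cite{Bar} Let $H$ be uniform among $a\times a$ Hermitian matrices with a given simple spectrum $y$. After the last row and column are deleted, the spectrum has density $(a-1)!\,\Delta(x)/\Delta(y)$ on the region $y_1>x_1>y_2>\dots>y_a$.
\end{itemize}
\end{theorem}

Let $h(\kappa)$ denote $|\kappa|$ in type $A$, $|\kappa|/2$ in type $B$, and $\kappa_1+\kappa_3+\kappa_5+\cdots$ in type $C$.

\begin{lemma}\label{lem:diag}
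The density of $\kappa=\sigma(m,m)$ is proportional to $\Delta(\kappa)^2e^{-h(\kappa)}$ in type $A$, and to $\Delta(\kappa)e^{-h(\kappa)}$ in types $B$ and $C$.
\end{lemma}

\begin{proof}
Only type $C$ needs an argument. There $G[m,m]G[m,m]^*=MM^*+\xi\xi^*$ with $\xi$ independent of $M$, and $\kappa=(x_1,y_1,x_2,\dots)$. If $m$ is even, (a) and (b) give a density proportional to
\[
\Delta(y)^4e^{-|y|}\cdot\frac{\Delta(x)}{\Delta(y)}e^{|y|-|x|}\cdot\frac{\prod_{i,j}|x_i-y_j|}{\Delta(y)^2}
=\Delta(\kappa)e^{-|x|}.
\]
If $m$ is odd, (a) contributes an extra factor $\prod y_j^2$. The eigenvalue $0$ contributes $\prod y_j$ to each of the two denominators, so the answer is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Call a sequence of vectors along the path \emph{interlacing} if on each edge the vector at the smaller vertex is $\prec$ the vector at the larger one. Let $\kappa$ be the vector at $(m,m)$. Walk along the arms away from $(m,m)$, and let $S$ be the total increase of $|\cdot|$ over the steps that increase $a$ or $b$. We show that both laws have density proportional to
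\begin{equation}\label{eq:pathlaw}
e^{-h(\kappa)-S}
\end{equation}
on interlacing sequences.

Consider the Greene invariants first. Start with the path along the coordinate axes, and move it across one box $(a,b)$ at a time. In the notation of Theorem~\ref{thm:local}, interlacing confines the $r$th coordinate at $(a-1,b-1)$ and the $(r+1)$st coordinate at $(a,b)$ to the same interval
\[
[\max(\mu_{r+1},\mu'_{r+1}),\ \min(\mu_r,\mu'_r)].
\]
The growth rule reflects this interval, and it translates $W_{ab}\ge0$ onto the allowed range of the first coordinate at $(a,b)$. For a diagonal box of a symmetric matrix the same holds with $\mu'=\mu$. Hence the entries of $W$ under the path, with $a\le b$ in types $B$ and $C$, are in volume-preserving bijection with interlacing sequences.

The density of these entries is proportional to $\exp(-\sum w_{\rk c}(c)W_c)$. Since $|\Lambda(a,b)|$ is the sum of $W$ over $[a]\times[b]$, the entries outside $[m]^2$ contribute $S$ to the sum. The entries inside contribute $|\kappa|$ in type $A$, $|\kappa|/2$ in type $B$, and $(|\kappa|+W_{11}+\dots+W_{mm})/2$ in type $C$. The growth rule with $\mu'=\mu$ shows that the alternating sum of $\Lambda(a,a)$ exceeds that of $\Lambda(a-1,a-1)$ by $W_{aa}$. So $W_{11}+\dots+W_{mm}=\kappa_1-\kappa_2+\kappa_3-\cdots$, and we get \eqref{eq:pathlaw} in each type.

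Now consider $H=G[a,b]G[a,b]^*$ along the arm $a\le b$. At $(m,m)$ its law is invariant under unitary conjugation. A step $b\to b+1$ adds $\xi\xi^*$, where the standard Gaussian vector $\xi$ is independent of all entries used so far. A step $a\to a-1$ deletes the last row and column. By induction, given all spectra met so far, $H$ is uniform in its conjugacy class and almost surely has simple spectrum. Thus the spectra form a Markov chain with the transition densities (b) and (c). Their product telescopes to a constant times $e^{-S'}/\Delta(\kappa)$, where $S'$ is the part of $S$ coming from this arm.

In type $A$ the same applies to $G[a,b]^*G[a,b]$ along the other arm. The arms are independent given $\kappa$: they use disjoint new entries, and the law of $M$ is invariant under separate left and right unitary multiplications. In every type, multiplying by the density of Lemma~\ref{lem:diag} cancels the Vandermonde factors and leaves \eqref{eq:pathlaw}.
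\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Send each box $(i,j)$ of the given set to $(a,b)=(q+1-j,q+1-i)$. No image is smaller than another in both coordinates. If we list the images by increasing $a-b$, then $a$ weakly increases and $b$ weakly decreases, so they lie on one path. In types $B$ and $C$ they satisfy $a\le b$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:path}.
\end{proof}

\section{Swap processes}\label{sec:swap}

The \emph{Demazure product} $\pi(u)\in S_{q+1}$ of a word $u$ in the alphabet $[q]$ is computed from the identity by reading $u$ from left to right. The letter $k$ exchanges the entries in positions $k$ and $k+1$ if they increase, and otherwise does nothing. Let $u(t)$ be the word inserted by time $t$, and let $\rev$ denote reversal of words.

In type $A$, the permutation $\pi(u(t))$ is the \emph{oriented swap process} \cite{AHR}. In type $B$ we consider the involution $\pi(\rev(u(t))\,u(t))$, on which each letter acts from both sides at rate $1/2$. In either process the \emph{finishing time} $F_j$ is the first time at which the first $j$ positions hold the $j$ largest values. In type $A$ it is the time of the last exchange between positions $j$ and $j+1$.

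\begin{theorem}\label{thm:swap}
In types $A$ and $B$ we have $F_j=\tau(i,j)$ for every box $(i,j)$ with $i+j=q+1$. Hence, if $W$ is computed from $\tau$ as in Theorem~\ref{thm:main}, the finishing times are almost surely equal to the last passage times $\Lambda_1(i,j)$ of $W$.
\end{theorem}

In type $A$ the resulting equality in law is Zhang's theorem \cite{Z}. In type $B$ the right side is half-space last passage percolation with boundary rate $1/2$.

By a \emph{reading word} of an unshifted tableau we mean a list of its entries in which each box comes before all other boxes weakly northeast of it.

\begin{lemma}\label{lem:rim}
Let $u$ be a reading word of an unshifted increasing tableau $T$ with entries in $[q]$, and let $i+j=q+1$. The first $j$ positions of $\pi(u)$ hold the $j$ largest values if and only if $(i,j)$ is a box of $T$.
\end{lemma}

\begin{proof}
The first condition says that $\pi(u)\ge z$ in Bruhat order, where $z=(i+1,\dots,q+1,1,\dots,i)$. Equivalently, $u$ contains a reduced word for $z$ as a subword \cite[Lemma 3.4]{KM}. The permutation $z$ is fully commutative. Its reduced words are obtained by listing the numbers $a+b-1$, for $(a,b)\in[i]\times[j]$, in any order in which $(a+1,b)$ precedes $(a,b)$ and $(a,b)$ precedes $(a,b+1)$.

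If $(i,j)$ is a box of $T$, then $T(a,b)=a+b-1$ throughout $[i]\times[j]$, and these boxes give such a subword.

Conversely, take such a subword, and let $p(a,b)$ be the box of $T$ supplying the letter indexed by $(a,b)$. The box $p(a+1,b)$ has a larger entry than $p(a,b)$ and is read earlier. It is therefore neither weakly northwest nor weakly northeast of $p(a,b)$, so it lies in a lower row. Similarly $p(a,b+1)$ lies in a column to the right of $p(a,b)$. Thus $p(i,j)\ge(i,j)$, and $(i,j)$ is a box of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swap}]
A word has the same Demazure product as the row word of its Hecke insertion tableau \cite{BKSTY}. So type $A$ follows from Lemma~\ref{lem:rim}.

In type $B$, let $P$ be the shifted Hecke insertion tableau of $u$, with rows $r_1,\dots,r_\ell$. By \cite{HK,BS}, the word $u$ can be changed into $r_\ell\cdots r_1$ by $K$-Knuth moves, which preserve $\pi$, and by exchanges of the first two letters. Both kinds of move preserve $\pi(\rev(u)u)$, since $\pi(baab)=\pi(abba)$. Hence $\pi(\rev(u)u)$ is the Demazure product of
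\[
\rev(r_1)\cdots\rev(r_\ell)\,r_\ell\cdots r_1 .
\]
All letters between the two copies of the diagonal entry $P(a,a)$ exceed it by at least $2$. They commute with it, so the first copy may be deleted. What remains is a reading word of the symmetric tableau obtained by reflecting $P$ in the diagonal. Apply Lemma~\ref{lem:rim} to this tableau.
\end{proof}

\section{Enumerative and asymptotic theorems}\label{sec:enum}

\subsection{A refined Frobenius--Young identity}
Let $e_n(\lambda)$ be the sum of $\prod_cw_q(c)^{|Q(c)|-1}$ over the standard set-valued tableaux $Q$ of shape $\lambda$ with $n$ labels. In types $A$ and $C$ it is simply their number. Summing \eqref{eq:law} gives the Frobenius--Young identity $\sum_\lambda d_q(\lambda)e_n(\lambda)=Z^n$. We can now evaluate the part of this sum that comes from shapes containing a given box.

\begin{corollary}
For every $(i,j)\in\delta_q$ and $t\ge0$,
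\[
\sum_{n\ge0}\frac{t^n}{n!}\sum_{\lambda\ni(i,j)}d_q(\lambda)\,e_n(\lambda)
=e^{Zt}\,\PP\bigl(\sigma_{q+2-i-j}(q+1-j,\;q+1-i)\le t\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:law} the left side is $e^{Zt}\,\PP(\tau(i,j)\le t)$. Apply Theorem~\ref{thm:gauss}.
\end{proof}

\begin{example}
Take type $A$ with $q=3$ and $(i,j)=(2,2)$. The variable $\sigma_1(2,2)$ has distribution function $(1-e^{-t})^2-t^2e^{-t}$. So the number of words in $[3]^n$ whose Hecke shape contains $(2,2)$ is
\[
3^n-2^{n+1}-n(n-1)2^{n-2}+1.
\]
For $n=4$ this is $2$, in agreement with the example in \cite[Section 1.2]{TY}.
\end{example}

\subsection{Large alphabets}
Let $N(c)$ be the smallest label in the box $c$ of the recording tableau. Given $N(c)$, the variable $Z\tau(c)$ is a sum of $N(c)$ independent exponentials of mean $1$. If $\tau(c)=O(q)$ in probability, then $N(c)=O(q^2)$ in probability, and Chebyshev's inequality gives
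\begin{equation}\label{eq:depois}
N(c)/Z=\tau(c)+O(1)\quad\text{in probability.}
\end{equation}
Limit theorems for random matrices therefore apply directly to the labels. To first order the three types behave alike.

\begin{corollary}
In any of the three types, let $q\to\infty$ with $i/q\to x>0$ and $j/q\to y>0$, where $x+y<1$. Then $N(i,j)/(Zq)$ converges in probability to the unique $t$ such that
\[
\int_t^\infty\frac{\sqrt{\bigl(4(1-x)(1-y)-(s-2+x+y)^2\bigr)_+}}{2\pi s}\,ds=1-x-y.
\]
\end{corollary}

\begin{proof}
Give mass $1/q$ to each of the numbers $\sigma_r(q+1-j,q+1-i)/q$. In type $A$ this measure converges in probability to the Marchenko--Pastur measure, whose density is the integrand. The same is true in types $B$ and $C$ by the usual moment argument, compare \cite{HS}. Indeed, the leading terms come from closed walks on trees. Such a walk crosses each edge once in each direction, at steps of opposite parity, so each edge contributes $\mathbb E|G_{ab}|^2=1$ in every type. The limit has positive density on an interval and total mass $1-\max(x,y)>1-x-y$. Hence the quantile converges. Apply Theorem~\ref{thm:gauss} and \eqref{eq:depois}.
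\end{proof}

Near the rim the fluctuations distinguish the types. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process. Part (a) below involves boxes lying strictly southeast of one another, so it uses the full law in Theorem~\ref{thm:main}.

\begin{corollary}\leavevmode
\begin{itemize}
\item[(a)] In type $A$, let $q\to\infty$ with $i+j=q+1$ and $i/q\to x\in(0,1)$. Jointly for any finitely many pairs $r,s\ge0$,
\[
\frac{N(i-r,j-s)/q-(\sqrt i+\sqrt j)^2}{(\sqrt i+\sqrt j)^{4/3}(ij)^{-1/6}}
\ \longrightarrow\ \mathfrak a_{r+s+1}\quad\text{in distribution.}
\]
\item[(b)] Let $q=2m-1\to\infty$. Then $\bigl(N(m,m)/Z-4m\bigr)/(2^{4/3}m^{1/3})$ converges to the GUE, GOE and GSE Tracy--Widom distribution in types $A$, $B$ and $C$ respectively, the last normalized as in \cite{BBCS}.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:main} and \eqref{eq:depois}, we may replace the variables $N(i-r,j-s)/q$ by $\Lambda_{r+s+1}(i+s,j+r)$. By Proposition~\ref{prop:path}, each vector $\Lambda(i+s,j+r)$ is distributed as the spectrum of a complex Wishart matrix. After the stated rescaling, its first coordinates converge jointly to $\mathfrak a_1,\mathfrak a_2,\dots$ \cite{So}. The shift by $(s,r)$ does not affect this, since it changes the centering by $O(1)$. Interlacing gives $\Lambda_k(i+s,j+r)\ge\Lambda_k(i,j)$. If two sequences of random variables are ordered and have the same limit law, their difference tends to zero in probability. We may therefore replace all these vectors by the single vector $\Lambda(i,j)$, which proves the claim.

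(b) Here $\tau(m,m)\eqd\Lambda_1(m,m)$. The stated limits for this last passage time are proved in \cite{J1} for independent entries, and in \cite{BBCS} for the half-space model with boundary rates $1/2$ and $1$. Apply \eqref{eq:depois}.
\end{proof}

\end{document}
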